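\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\fb}{\mathfrak b}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{nb}{Remark}
\newtheorem*{claim}{Claim}

\title{Construction of multi-solitons\\ for the fractional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solitons of the focusing fractional Schr\"odinger equation decay only algebraically, and moving solitons are not known to be nondegenerate in general. We construct solutions that converge to a prescribed sum of $N$ solitons with arbitrary distinct velocities, in the $L^2$ subcritical, critical and supercritical cases. The proof rests on an almost conserved quadratic form at the level of $L^2$, which involves no cut-off function. It requires no information on the kernel of the linearized operator.
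\end{abstract}

\section{Introduction}

\subsection{The fractional Schr\"odinger equation}

Let $D=(-\Delta)^{1/2}$ and $f(u)=|u|^{p-1}u$. We study the equation
\begin{equation}\label{fnls}\tag{fNLS}
iu_t-D^{2s}u+f(u)=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
d\in\{1,2,3\},\qquad \max\Big(\frac12,\frac d4\Big)<s<1,\qquad p>2,\qquad (d-2s)p<d+2s.
\end{equation}
The last condition says that the equation is energy subcritical. The $L^2$ critical exponent is $p_c=1+4s/d>2$. We write $(u,w)=\mathrm{Re}\int u\bar w$, $\|u\|^2=(u,u)$ and $\|u\|_{H^s}^2=\|u\|^2+\|D^su\|^2$.

The Cauchy problem is locally well posed in $H^s$. More precisely, there is $q>p-1$ such that each $u_0\in H^s$ generates a unique solution in $C([-T,T],H^s)\cap L^q([-T,T],L^\infty)$, where $T$ and the norm of the solution are controlled by $\|u_0\|_{H^s}$. For $d=1$ this follows from $H^s\subset L^\infty$. For $d=2,3$ it is \cite[Theorem 1.1]{Dinh} and its proof; see also \cite{HS1}. Since $q>p-1$, Gronwall's lemma shows that the flow is locally Lipschitz for the $L^2$ distance and preserves $H^{2s}$ regularity, with locally uniform bounds. The following quantities are conserved:
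\[
\cC(u)=\big(\|u\|^2,(i\nabla u,u)\big)\in\R^{1+d},\qquad
E(u)=\frac12\|D^su\|^2-\int F(u),\qquad F(u)=\frac{|u|^{p+1}}{p+1}.
\]

A \emph{soliton} of frequency $\omega$ and velocity $v\in\R^d$ is a solution $e^{i\omega t}Q(x-vt)$, where
\begin{equation}\label{profile}
AQ=f(Q),\qquad A=D^{2s}+iv\cdot\nabla+\omega .
\end{equation}
We always suppose that $\omega>\omega_*(v):=\max_\xi(v\cdot\xi-|\xi|^{2s})$, so that $A$ is positive definite. Set
\[
S(u)=\frac12(Au,u)-\int F(u).
\]
A \emph{ground state} is a solution of \eqref{profile} that minimizes $S$ on the set $\{u\in H^s\setminus\{0\}:(S'(u),u)=0\}$. Equivalently, it is a suitably normalized minimizer of $(Au,u)/\|u\|_{L^{p+1}}^2$. Ground states exist by concentration-compactness; see \cite{HS2,BLSS}. They form a set invariant under translations and changes of phase.

For $v=0$, the ground state is unique up to these symmetries, is nondegenerate, and behaves like $|x|^{-d-2s}$ at infinity, by Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS}. There is no Galilean invariance, and for general $v$ neither uniqueness nor nondegeneracy is known. When $p\le p_c$, one also obtains ground states from the problem
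\begin{equation}\label{min}
I_v(\mu)=\inf\Big\{E(u)+\frac12(iv\cdot\nabla u,u):\ u\in H^s,\ \|u\|^2=\mu\Big\},\qquad 0<\mu<\mu_*.
\end{equation}
Here $\mu_*=\infty$ if $p<p_c$. If $p=p_c$, then $\mu_*$ is the mass of the ground state at rest, and we require $v\ne0$; see \cite{NR} and Lemma \ref{lem:min} below.

A \emph{multi-soliton} is a solution that converges in $H^s$ to a sum of solitons as $t\to+\infty$. The following results are the closest to ours.
\begin{itemize}
\item For $s=1$, multi-solitons with any distinct velocities were constructed by Merle \cite{Mer} in the $L^2$ critical case, by Martel and Merle \cite{MM06} in the subcritical case, and by C\^ote, Martel and Merle \cite{CMM} in the supercritical case. See also \cite{Mar} for the generalized KdV equation and \cite{CLC} for excited states. These proofs use the exponential smallness of the interactions.
\item Algebraic interactions were treated for the Hartree equation \cite{KMR}, the energy critical wave equation \cite{MM16}, the fractional KdV equation \cite{Eyc} and generalized Benjamin--Ono equations \cite{LW}. These works use the nondegeneracy of the solitons.
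\item For the cubic half-wave equation ($s=1/2$, $d=1$), G\'erard, Lenzmann, Pocovnicu and Rapha\"el \cite{GLPR} constructed a two-soliton with speeds close to $1$. For the $L^2$ critical fractional equation on the line, Zhao \cite{Zhao} constructed two-bubble solutions that blow up in finite time.
\end{itemize}
To our knowledge, the existence of multi-solitons with distinct velocities was open for all $1/2<s<1$. Our first result establishes it under \eqref{range}.

\begin{thm}[Existence of multi-solitons]\label{thm1}
Let $v_1,\dots,v_N\in\R^d$ be distinct. There are a constant $\kappa=\kappa(d,s,p)>0$ and sets $\mathcal M_v\subset(0,\mu_*)$ of full measure with the following property. Suppose that each $Q_j$ is chosen in one of these two ways.
\begin{itemize}
\item[(a)] $p\neq p_c$, and $Q_j$ is any ground state with parameters $(\omega_j,v_j)$, where $\omega_j>0$ and $|v_j|\le\kappa\,\omega_j^{1-1/(2s)}$.
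\item[(b)] $p\le p_c$, with $v_j\ne0$ if $p=p_c$, and $Q_j$ is any minimizer for $I_{v_j}(\mu_j)$, where $\mu_j\in\mathcal M_{v_j}$. In this case $\omega_j$ is its Lagrange multiplier.
\end{itemize}
Then \eqref{fnls} has a solution $u\in C([T_0,\infty),H^s)$, for some $T_0>0$, such that
\begin{equation}\label{conv}
\Big\|u(t)-\sum_{j=1}^Ne^{i\omega_jt}Q_j(\cdot-v_jt)\Big\|_{H^s}\le \frac{C}{t^{\,d+2s-2}}\qquad\text{for all } t\ge T_0 .
\end{equation}
\end{thm}

\begin{nb}
There is no condition on the relative velocities $v_j-v_k\neq0$ or on the differences $\omega_j-\omega_k$. Phases and positions are arbitrary, since they are part of the choice of $Q_j$. For given velocities, (a) holds for all large frequencies. The cubic equation is subcritical for $d=1$ and supercritical for $d=2,3$, and it is covered in all three cases.
\end{nb}

\subsection{Possibly degenerate solitons}

We deduce Theorem \ref{thm1} from a more general statement. Identify $\mathbb C$ with $\R^2$, let $J$ be multiplication by $-i$, and put $L=S''(Q)=A-f'(Q)$.

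\begin{defi}\label{def:adm}
A ground state $Q$ is \emph{admissible} if at least one of the following holds.
\begin{itemize}
\item[(S)] For some $\Lambda>0$ and all $u$ close to $Q$ in $H^s$, we have $S(u)-S(Q)+\Lambda|\cC(u)-\cC(Q)|^2\ge0$.
\item[(U)] The operator $JL$ has a positive eigenvalue.
\end{itemize}
\end{defi}

\begin{thm}[Multi-solitons built on admissible ground states]\label{thm2}
For $1\le j\le N$, let $Q_j$ be an admissible ground state with parameters $(\omega_j,v_j)$, and suppose that the $v_j$ are distinct. Then \eqref{fnls} has a solution $u\in C([T_0,\infty),H^s)$ satisfying \eqref{conv}.
\end{thm}

\begin{nb}
Every ground state that satisfies the usual nondegeneracy conditions of Grillakis, Shatah and Strauss \cite{GSS} is admissible, whether it is stable or not (Lemma \ref{lem:reg}). Definition \ref{def:adm} also allows $L$ to have a kernel of any dimension.

We leave open the case of ground states satisfying neither (S) nor (U), which one expects at a transition between stability and instability. We do not treat $p\le2$ or the half-wave equation.
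\end{nb}

Theorem \ref{thm2} is proved in Section \ref{sec2} and Theorem \ref{thm1} in Section \ref{sec3}. The Appendix contains the proofs of two technical lemmas.

\subsection{Outline of proof of Theorem \ref{thm2}}

Throughout the paper,
\[
\nu=d+2s>2,\qquad \gamma=\nu-1>1 .
\]
As in \cite{Mer,Mar}, we solve the equation backwards from times $t_n\to\infty$ and pass to the limit. The exponentially unstable modes are removed by the Brouwer argument of \cite{CMM}. The interactions have size $t^{-\nu}$, so we aim at an error $\e$ of size $t^{-\gamma}$. There are two obstacles.

First, the localized energy method gives a differential inequality with a term $Ct^{-1}\|\e\|_{H^s}^2$, where $C$ depends on the solitons. This term is harmless for exponential interactions, but here it prevents the estimate from closing when $C$ is large. We use instead the quadratic form associated with the sign of the imaginary part of the spectrum of $JL$. It is conserved by the linearized flow and equals $\|\e\|^2$ up to a compact, localized term. Its main part is the same for all the solitons, so the $N$ forms can be combined without cut-off functions, and the loss is only $o(t^{-1})\|\e\|^2$. The localization property is of the type found by Buslaev and Perelman \cite{BP} in the study of asymptotic stability. Once $\|\e\|$ is known, an energy estimate with the multiplier $x/t$, in the spirit of \cite{MM16}, controls $\|D^s\e\|$. Only its top order constant matters, and that constant is small enough.

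Second, $L$ may be degenerate. We therefore do not modulate along the symmetry group. We approximate the $j$-th soliton by a function $U_j$ such that $JS_j'(U_j)$ belongs to a finite dimensional spectral subspace of the linearization \emph{at $U_j$}. This is similar to the intrinsic low-dimensional manifolds of Maas and Pope \cite{MP}. Admissibility bounds the speed of $U_j$ by $Ct^{-\gamma}$. This bound is integrable, and so $U_j(t)\to Q_j$.

\section{Proof of Theorem \ref{thm2}}\label{sec2}

\subsection{Preliminary results}

In this subsection, $Q$ is a fixed ground state. Note that $f\in C^2(\R^2,\R^2)$ and $LQ=-(p-1)f(Q)$. The tangent space at $Q$ to the constraint $(S'(u),u)=0$ is $f(Q)^\perp$. Hence, for $\eta\in H^s$,
\begin{equation}\label{index}
(\eta,f(Q))=0\quad\Longrightarrow\quad (L\eta,\eta)\ge0,\ \text{ with equality only if }L\eta=0 .
\end{equation}
Indeed, equality gives $L\eta=cf(Q)$, and testing against $Q$ gives $c=0$.

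We use the Banach spaces
\[
\cY=\{g:\ \jx^\nu g\in L^\infty\}\subset L^2,\qquad
\cX=\{U\in H^{2s}:\ U,\ \nabla U,\ D^{2s}U\in\cY\},
\]
with their natural norms. For $U\in\cX$, let
\[
W_U=f'(U),\qquad L_U=A-W_U,\qquad \cL_U=JL_U .
\]
These are real linear operators. We complexify them when we speak of their spectrum. The transpose satisfies $\cL_U^T=-J^{-1}\cL_UJ$.

\begin{lem}[The real spectrum]\label{lem:spec}
We have $Q\in\cX$. For $U$ in a neighborhood $\mathcal O$ of $Q$ in $\cX$, there is a finite rank spectral projection $P_U$ of $\cL_U$ with the following properties.
\begin{itemize}
\item[(i)] $P_Ug=\sum_k(g,\varphi_k^*(U))\varphi_k(U)$, where $\varphi_k,\varphi_k^*:\mathcal O\to\cX$ are $C^1$ and bounded together with their derivatives. Moreover $P_U^T=J^{-1}P_UJ$.
\item[(ii)] $\ran P_Q$ is the sum of the generalized eigenspaces of the real eigenvalues of $\cL_Q$. The set of these eigenvalues is symmetric about $0$.
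\item[(iii)] For $\lambda\in\R$, the operator $\cL_U-\lambda$ is invertible on $\ker P_U$. The reduced resolvent $\rho_U(\lambda)=(\cL_U-\lambda)^{-1}(1-P_U)$ is $C^1$ in $(U,\lambda)$, and as operators on $L^2$,
\[
\|\rho_U(\lambda)\|+\|\partial_U\rho_U(\lambda)\|\le C\langle\lambda\rangle^{-1}.
\]
Finally, $\rho_U(0)$ is bounded from $\cY$ to $\cX$, uniformly in $U$.
\end{itemize}
\end{lem}

The proof is in the Appendix. The next lemma is a special case of a familiar fact in index theory (see \cite{LZ}). We give a short direct proof.

\begin{lem}\label{lem:pos}
The spaces $\ran P_Q$ and $\ker P_Q\cap H^{2s}$ are orthogonal for the form $(L\cdot,\cdot)$, and $(L\e,\e)>0$ for all nonzero $\e\in\ker P_Q\cap H^{2s}$.
\end{lem}

\begin{proof}
We omit the index $Q$. If $\e\in\ker P\cap H^{2s}$ and $\varphi\in\ran P$, then $(L\e,\varphi)=(\cL\e,J\varphi)=0$, because $\cL\e\in\ker P$ and $J\varphi\in\ran P^T$.

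Suppose that $(L\e,\e)<0$. For $\lambda\ge0$, let $\eta=\rho(\lambda)\e$ and
\[
\e_\lambda=(\cL+\lambda)\eta=\e+2\lambda\rho(\lambda)\e .
\]
Since $\e=(\cL-\lambda)\eta$ and $(L\eta,\cL\eta)=0$, we have $(L\e_\lambda,\e_\lambda)=(L\e,\e)<0$. By \eqref{index}, the continuous function $\lambda\mapsto(\e_\lambda,f(Q))$ never vanishes. But $\e_0=\e$, while $\e_\lambda=-\e+2\rho(\lambda)\cL\e\to-\e$ in $L^2$ as $\lambda\to\infty$. This is a contradiction.

Thus the form is nonnegative on $\ker P\cap H^{2s}$. If it vanishes at $\e$, then $L\e$ is orthogonal to this space and to $\ran P$. So $L\e=0$, and $\e\in\ran P\cap\ker P=\{0\}$.
\end{proof}

We can now define the quadratic form on which the proof is based.

\begin{lem}[A conserved form at the level of $L^2$]\label{lem:form}
For $U\in\mathcal O$, there is a compact symmetric operator $K_U$ on $L^2$ such that $G_U=1+K_U$ satisfies:
\begin{itemize}
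\item[(i)] $(G_U\cL_U\e,\e)=0$ for all $\e\in H^{2s}$;
\item[(ii)] $(G_Q\e,\e)\ge c\|\e\|^2$ for all $\e\in\ker P_Q$, with $c>0$;
\item[(iii)] $U\mapsto K_U$ is $C^1$ with bounded derivative, and $K_U$ is uniformly bounded from $L^2$ to $H^s$. The operator $\jx K_U$ is compact on $L^2$ and is norm continuous in $U$.
\end{itemize}
\end{lem}

\begin{proof}
Let
\[
G_U^a=-\frac1\pi\int_{-a}^aJ^{-1}\rho_U(\lambda)\,d\lambda,\qquad \rho_0(\lambda)=(JA-\lambda)^{-1}.
\]
We have $\rho_U=\rho_0(1-P_U)+\rho_0JW_U\rho_U$. Since $A$ is positive definite and commutes with $J$, the Fourier transform shows that $-\pi^{-1}\int_{-a}^aJ^{-1}\rho_0\,d\lambda\to1$ strongly as $a\to\infty$. Hence $G_U^a$ converges strongly to $G_U=1+K_U$, where
\begin{equation}\label{K}
K_U=-P_U-\frac1\pi\int_\R\rho_0(\lambda)W_U\rho_U(\lambda)\,d\lambda .
\end{equation}
The integrand is compact and has norm $O(\langle\lambda\rangle^{-2})$. The identity $\rho_U(\lambda)^T=-J^{-1}\rho_U(-\lambda)J$ shows that $G^a_U$, and hence $G_U$, is symmetric.

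(i) The operator $JG_U^a$ commutes with $\cL_U$. Therefore
\[
(G^a_U\cL_U\e,\e)=(L_UJG^a_U\e,\e)=-(G^a_U\e,\cL_U\e)=-(G^a_U\cL_U\e,\e).
\]
This quantity is thus zero, and we let $a\to\infty$.

(ii) Let $\e\in\ker P_Q\setminus\{0\}$ and $\eta_\lambda=\rho_Q(\lambda)\e$. Then
\[
(J^{-1}\eta_\lambda,\e)=(J^{-1}\eta_\lambda,JL\eta_\lambda-\lambda\eta_\lambda)=-(L\eta_\lambda,\eta_\lambda).
\]
By Lemma \ref{lem:pos}, $(G_Q\e,\e)=\pi^{-1}\int_\R(L\eta_\lambda,\eta_\lambda)\,d\lambda>0$. Since $K_Q$ is compact and $\ker P_Q$ is closed, positivity implies coercivity.

(iii) The first assertion follows from \eqref{K} and Lemma \ref{lem:spec}. The second follows from $\|\rho_0(\lambda)\|_{L^2\to H^s}\le C\langle\lambda\rangle^{-1/2}$. For the last one, write
\[
x_k\rho_0W_U=\rho_0\,x_kW_U-J[x_k,A]\rho_0\cdot\rho_0W_U .
\]
The symbol of $[x_k,A]$ is $O(\langle\xi\rangle^{2s-1})$, so $[x_k,A]\rho_0$ is bounded uniformly in $\lambda$. The map $U\mapsto W_U$ is Lipschitz with values in $\cY$, and $\nu>1$. Thus $x_k\rho_0W_U$ is compact, and both its norm and its Lipschitz constant in $U$ are $O(\langle\lambda\rangle^{-1})$. We conclude by \eqref{K}, as $\jx\cX\subset L^2$.
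\end{proof}

If $Q$ satisfies (U), Lemma \ref{lem:spec} gives $e>0$ and nonzero $Y^\pm\in\cX$ with $\cL_QY^\pm=\pm eY^\pm$. We have $(LY^\pm,Y^\pm)=\pm e^{-1}(LY^\pm,JLY^\pm)=0$. The plane $\Span(Y^+,Y^-)$ meets $f(Q)^\perp$ nontrivially and meets $\ker L$ trivially. By \eqref{index}, the form $(L\cdot,\cdot)$ cannot vanish on this plane. We may therefore normalize $(LY^+,Y^-)=1$. We set
\[
a^\pm(u)=(S'(u),Y^\pm).
\]

\begin{lem}\label{lem:grad}
Let $\ell(u)=\cC(u)-\cC(Q)$ in case (S), and $\ell(u)=(a^+(u),a^-(u))$ in case (U). For $u$ close to $Q$ in $H^s$,
\[
\|S'(u)\|_{H^{-s}}^2\le C|S(u)-S(Q)|+C|\ell(u)|^2 .
\]
\end{lem}

\begin{proof}
We first check that in both cases, near $Q$,
\begin{equation}\label{lower}
S(u)-S(Q)+\Lambda|\ell(u)|^2\ge0 .
\end{equation}
In case (U), let $Y=Y^+-Y^-$. Then $(LY,Y)=-2$, so $(f(Q),Y)\ne0$ by \eqref{index}. Thus $Y$ is transverse to the constraint $(S'(u),u)=0$, and for $u$ near $Q$ there is a small $\theta$ such that $u+\theta Y$ satisfies this constraint. Then
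\[
S(Q)\le S(u+\theta Y)\le S(u)+\theta(S'(u),Y)-\frac{\theta^2}2\le S(u)+\frac12(S'(u),Y)^2,
\]
which gives \eqref{lower}.

The maps $S':H^s\to H^{-s}$ and $\ell$ are Lipschitz near $Q$. Applying \eqref{lower} to $u-\theta A^{-1}S'(u)$, we get
\[
(\theta-C\theta^2)\,(S'(u),A^{-1}S'(u))\le S(u)-S(Q)+2\Lambda|\ell(u)|^2 .
\]
It remains to fix $\theta>0$ small.
\end{proof}

\subsection{Main Proposition and proof of Theorem \ref{thm2}}

An index $j$ now refers to the objects associated with $Q_j$. Let
\[
\tau_j(t)g=e^{i\omega_jt}g(\cdot-v_jt),\qquad R(t)=\sum_{j=1}^N\tau_j(t)Q_j .
\]
Let $\mathcal I$ be the set of those $j$ for which $Q_j$ satisfies (U). Fix a sequence $t_n\to\infty$. For $\fb\in\R^{\mathcal I}$, let $u_n$ be the solution of \eqref{fnls} with
\begin{equation}\label{data}
u_n(t_n)=R(t_n)+\sum_{j\in\mathcal I}\fb_j\,\tau_j(t_n)Y_j^- .
\end{equation}
It belongs to $C_tH^{2s}\cap C^1_tL^2$ on its interval of existence.

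\begin{prop}\label{prop}
There are $T_0,C>0$ such that, for every $n$ with $t_n>T_0$, one can choose $\fb$ so that $u_n$ is defined on $[T_0,t_n]$ and
\[
\|u_n(t)-R(t)\|_{H^s}\le Ct^{1-\gamma}\qquad\text{for all }t\in[T_0,t_n].
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2} assuming Proposition \ref{prop}]
On each compact subinterval of $[T_0,\infty)$, the sequence $u_n$ is bounded in $L^\infty_tH^s$. By the Cauchy theory it is bounded in $L^q_tL^\infty$, and by the equation $\partial_tu_n$ is bounded in $L^\infty_tH^{-s}$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $H^s$ for all $t\geq T_0$, and $u_n\to u$ in $C_tL^{p+1}_{\rm loc}$, locally in time.

The limit solves \eqref{fnls} and belongs locally to $L^\infty_tH^s\cap L^q_tL^\infty$. Hence $f(u)\in L^1_{\rm loc}H^s$, and Duhamel's formula gives $u\in C([T_0,\infty),H^s)$. Finally, \eqref{conv} follows from the weak lower semicontinuity of the norm, since $\gamma-1=d+2s-2$.
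\end{proof}

\subsection{Proof of Proposition \ref{prop}}

We write $u$ for $u_n$, and we restrict $\fb$ to the ball $|\fb|\le2t_n^{-\gamma}$.

\medskip
\noindent\emph{Step 1.} Decomposition of the solution.

\begin{lem}[Decomposition]\label{lem:dec}
There is $\eta_0>0$ with the following property. If $t$ is large and $\|u-R(t)\|\le\eta_0$, then there is a unique $(U_j)\in\cX^N$ in a fixed small neighborhood of $(Q_j)$ such that, with
\[
\e=u-\sum_j\tau_j(t)U_j,\qquad \e_j=\tau_j(t)^{-1}\e,\qquad X_j=JS_j'(U_j),\qquad P_j=P_{U_j},
\]
we have
\begin{equation}\label{orth}
P_j\e_j=0,\qquad P_jX_j=X_j\qquad(1\le j\le N).
\end{equation}
The $U_j$ are $C^1$ functions of $(t,u)\in\R\times L^2$, and $\|U_j-Q_j\|_\cX\le C\|u-R(t)\|$. For the data \eqref{data},
\begin{equation}\label{final}
\|U_j-Q_j-\fb_jY_j^-\|_\cX+\|\e\|_{H^s}\le C|\fb|^2,
\end{equation}
where the term $\fb_jY^-_j$ is absent if $j\notin\mathcal I$.
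\end{lem}

The proof is in the Appendix. We apply the lemma to $u(t)$. For $j\in\mathcal I$, set $a_j^\pm(t)=a^\pm_j(U_j(t))$, and let $\mathbf a^+=(a_j^+)_{j\in\mathcal I}$. By \eqref{final} and the normalization of $Y_j^\pm$,
\begin{equation}\label{final2}
\mathbf a^+(t_n)=\fb+O(|\fb|^2),\qquad \|X_j(t_n)\|_\cX\le C|\fb|,\qquad |S_j(U_j(t_n))-S_j(Q_j)|\le C|\fb|^2 .
\end{equation}

We first choose a large constant $C_*$, and then $T_0$ large depending on $C_*$. Constants denoted by $C$ do not depend on $C_*$, $n$ or $\fb$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $t\to\infty$ for fixed $C_*$, uniformly in $n$ and $\fb$.

\begin{defi}\label{def:T}
If $|\mathbf a^+(t_n)|>t_n^{-\gamma}$, we set $T(\fb)=t_n$. Otherwise, $T(\fb)$ is the smallest $T\in[T_0,t_n]$ such that $u$ is defined on $[T,t_n]$ and satisfies there
\begin{gather}
\|u(t)-R(t)\|_{H^s}\le C_*^2t^{1-\gamma},\qquad \|\e(t)\|_{H^s}\le C_*t^{-\gamma},\qquad \sum_j\|X_j(t)\|_\cX\le C_*t^{-\gamma},\label{boot}\\
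|\mathbf a^+(t)|\le t^{-\gamma}.\label{boota}
\end{gather}
\end{defi}

The inequalities \eqref{boot} are strict at $t=t_n$. Our goal is to find $\fb$ with $T(\fb)=T_0$. From now on, $t\in[T(\fb),t_n]$. In particular, $\|U_j-Q_j\|_\cX=o(1)$.

Let $V_j=\tau_jU_j$, $V=\sum_jV_j$, and
\[
Z_j=\dot U_j-X_j,\qquad \Psi=f(V)-\sum_jf(V_j),\qquad \Xi=f(V+\e)-f(V)-f'(V)\e .
\]
Since $\partial_t\tau_j=-\tau_jJ(A_j-D^{2s})$, we have $\partial_tV_j=J(D^{2s}V_j-f(V_j))+\tau_jZ_j$. Therefore
\begin{equation}\label{eps}
\e_t=J\big(D^{2s}\e-f(V+\e)+f(V)\big)+h,\qquad h=-J\Psi-\sum_k\tau_kZ_k .
\end{equation}
With $\cL_j=\cL_{U_j}$, this equation can also be written as
\begin{equation}\label{epsj}
\partial_t\e_j=\cL_j\e_j+\tau_j^{-1}\Big(g-\sum_{k\ne j}Jf'(V_k)\e\Big),\qquad g=-Jr-\sum_k\tau_kZ_k,
\end{equation}
where $r=\Psi+\Xi+\big(f'(V)-\sum_kf'(V_k)\big)\e$.

\begin{claim}
We have
\begin{equation}\label{Z}
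\sum_j\|Z_j\|_\cX+\|h\|_{H^1}+\|g\|_{H^{-s}}\le Ct^{-\gamma-1},\qquad \|\dot U_j\|_\cX\le CC_*t^{-\gamma}.
\end{equation}
\end{claim}

\begin{proof}
We have $|V_j|+|\nabla V_j|\le C\langle x-v_jt\rangle^{-\nu}$. Thus, at each point, all but one of these quantities are $O(t^{-\nu})$. Since $f\in C^2$ and $f(0)=f'(0)=0$,
\[
|\Psi|+|\nabla\Psi|\le C\sum_{j\ne k}|V_k|(|V_j|+|\nabla V_j|),\qquad \Big|f'(V)-\sum_kf'(V_k)\Big|\le Ct^{-\nu}.
\]
In particular, $\|\Psi\|_{H^1}\le Ct^{-\nu}$. Also $|\Xi|\le C(|\e|^2+|\e|^p)$, so the Sobolev inequality gives $\|\Xi\|_{H^{-s}}\le C\|\e\|_{H^s}^2$. As $\gamma>1$, we have $C_*^2t^{-2\gamma}\le t^{-\nu}$ for $T_0$ large. Hence $\|r\|_{H^{-s}}\le Ct^{-\nu}$.

We differentiate the two relations \eqref{orth}, using $P_j\cL_j\e_j=0$ and $\dot X_j=\cL_j\dot U_j$. This gives
\[
P_jZ_j=\dot P_j\e_j-P_j\tau_j^{-1}\Big(Jr+\sum_{k\ne j}\big(\tau_kZ_k+Jf'(V_k)\e\big)\Big),\qquad
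(1-P_j)Z_j=\rho_{U_j}(0)\dot P_jX_j .
\]
Let $z=\sum_j\|Z_j\|_\cX$. By Lemma \ref{lem:spec} and \eqref{boot},
\[
z\le C\big(z+C_*t^{-\gamma}\big)C_*t^{-\gamma}+Ct^{-\nu}(1+z).
\]
Thus $z\le Ct^{-\nu}$, and \eqref{Z} follows.
\end{proof}

\noindent\emph{Step 2.} Control of $\e$.

\begin{lem}[Control of $\e$ in $L^2$]\label{lem:L2}
We have $\|\e(t)\|^2\le CC_*t^{-2\gamma}$.
\end{lem}

\begin{proof}
Let $K_j=K_{U_j}$ and
\[
\mathcal N(t)=\|\e\|^2+\sum_j(K_j\e_j,\e_j).
\]
We claim that $\mathcal N\ge c\|\e\|^2$, with a fixed $c>0$, if $T_0$ is large. To see this, consider a sequence of times tending to infinity, with $U_j\to Q_j$, $\|\e\|=1$ and $P_j\e_j=0$. Along a subsequence, $\e_j\rightharpoonup\phi_j\in\ker P_{Q_j}$. The functions $\tau_j\phi_j$ are asymptotically orthogonal, so $\sum_j\|\phi_j\|^2\le1$. By the compactness of $K_{Q_j}$ and Lemma \ref{lem:form}(ii),
\[
\mathcal N\to1-\sum_j\|\phi_j\|^2+\sum_j(G_{Q_j}\phi_j,\phi_j)\ge\min(1,c).
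\]
This proves the claim.

Since $JD^{2s}$ and $JA_j$ are skew-symmetric,
\[
\frac d{dt}\|\e\|^2=-2\sum_j(Jf'(V_j)\e,\e)+2(g,\e)=2\sum_j(\cL_j\e_j,\e_j)+2(g,\e).
\]
When we differentiate the other terms of $\mathcal N$ using \eqref{epsj}, the contributions of $\cL_j$ add up to $2(G_{U_j}\cL_j\e_j,\e_j)=0$. What remains is
\begin{equation}\label{dN}
\dot{\mathcal N}=2\Big(g,\e+\sum_j\tau_jK_j\e_j\Big)+\sum_j(\dot K_j\e_j,\e_j)-2\sum_{k\ne j}\big(Jf'(V_k)\e,\tau_jK_j\e_j\big).
\end{equation}
By \eqref{Z} and Lemma \ref{lem:form}(iii), the first term is bounded by $CC_*t^{-2\gamma-1}$, and $\|\dot K_j\|\le CC_*t^{-\gamma}=o(1)t^{-1}$.

For the last term, note that
\[
\|f'(V_k)\tau_jK_j\|\le C\|m_t\jx K_j\|,\qquad m_t(x)=\langle x-(v_k-v_j)t\rangle^{-\nu}\jx^{-1}.
\]
The functions $tm_t$ are uniformly bounded and tend to $0$ pointwise. As multiplication operators, they therefore tend to $0$ strongly. Since $\jx K_{Q_j}$ is compact and $\|\jx(K_j-K_{Q_j})\|=o(1)$, we get $\|m_t\jx K_j\|=o(1)t^{-1}$.

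Altogether, $|\dot{\mathcal N}|\le(CC_*+o(1)C_*^2)t^{-2\gamma-1}$. We integrate on $[t,t_n]$ and use \eqref{final}.
\end{proof}

\begin{lem}[Control of $\e$ in $H^s$]\label{lem:Hs}
For $C_*$ large and then $T_0$ large, $\|\e(t)\|_{H^s}^2\le\frac34C_*^2t^{-2\gamma}$.
\end{lem}

We prove this lemma at the end of the section.

\medskip
\noindent\emph{Step 3.} Control of $U_j$.

\begin{lem}[Control of $X_j$ and $U_j$]\label{lem:X}
We have $\|X_j(t)\|_\cX\le CC_*^{1/2}t^{-\gamma}$ and $\|u(t)-R(t)\|_{H^s}\le CC_*t^{1-\gamma}$. Moreover, for $j\in\mathcal I$,
\begin{equation}\label{adot}
\dot a_j^\pm=\mp e_ja_j^\pm+o(1)t^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Since $(S_j'(U_j),X_j)=0$, we have
\[
\frac d{dt}S_j(U_j)=(S_j'(U_j),Z_j)=O(C_*t^{-2\gamma-1}).
\]
By \eqref{final2}, it follows that $|S_j(U_j)-S_j(Q_j)|\le CC_*t^{-2\gamma}$.

Let $j\notin\mathcal I$. The invariance of $S_j$ under translations and changes of phase gives $\cC'(U_j)X_j=0$. So $\frac d{dt}\cC(U_j)=\cC'(U_j)Z_j=O(t^{-\gamma-1})$, and $|\cC(U_j)-\cC(Q_j)|\le Ct^{-\gamma}$.

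Let $j\in\mathcal I$. Then
\[
\dot a_j^\pm=(X_j+Z_j,L_{U_j}Y_j^\pm)=(JS_j'(U_j),L_{Q_j}Y^\pm_j)+o(1)t^{-\gamma},
\]
which is \eqref{adot}. Integrating the equation of $a_j^-$ backwards,
\[
|a_j^-(t)|\le|a_j^-(t_n)|+\int_t^{t_n}e^{-e_j(\sigma-t)}\sigma^{-\gamma}\,d\sigma\le Ct^{-\gamma}.
\]
The component $a_j^+$ is bounded by Definition \ref{def:T}.

In both cases, Lemma \ref{lem:grad} gives $\|X_j\|_{H^{-s}}^2\le CC_*t^{-2\gamma}$. Since $X_j=P_jX_j$, the same bound holds in $\cX$. Finally, integrating \eqref{Z} gives $\|U_j-Q_j\|_\cX\le CC_*t^{1-\gamma}$, and the bound on $u-R$ follows.
\end{proof}

\noindent\emph{Step 4.} Choice of $\fb$ by a topological argument.

We fix $C_*$ so large that Lemmas \ref{lem:Hs} and \ref{lem:X} make the three inequalities \eqref{boot} strict on $[T(\fb),t_n]$. If $\mathcal I$ is empty, then $T(\fb)=T_0$ by continuity, and we are done.

Otherwise we argue as in \cite{CMM}. Suppose that $T(\fb)>T_0$ for all $\fb$ in the ball $|\fb|\le2t_n^{-\gamma}$, and let $y(t)=t^{2\gamma}|\mathbf a^+(t)|^2$. Only \eqref{boota} can stop the solution, so $y(T(\fb))\ge1$. At any $t\in[T(\fb),t_n]$ with $y(t)=1$, equation \eqref{adot} gives
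\[
\dot y(t)\le\frac{2\gamma}t-2\min_{j\in\mathcal I}e_j+o(1)<0 .
\]
Consequently, if $y(t_n)\le1$, then $y<1$ on $(T(\fb),t_n]$ and $y>1$ just before $T(\fb)$. If $y(t_n)>1$, then $T=t_n$ in a neighborhood of $\fb$. In both cases, the continuous dependence on the data shows that $T$ is continuous at $\fb$.

The map $\fb\mapsto\mathbf a^+(T(\fb))$ is thus continuous and does not vanish on the ball. On the boundary of the ball, \eqref{final2} gives $y(t_n)>1$, so that $T(\fb)=t_n$, and $\mathbf a^+(t_n)\cdot\fb>0$. By Brouwer's theorem, a continuous vector field that points outward on the boundary of a ball has a zero. This contradiction proves Proposition \ref{prop}.

\begin{proof}[Proof of Lemma \ref{lem:Hs}]
Let $\chi:[0,\infty)\to[0,\infty)$ be smooth, concave and nondecreasing, with $\chi(r)=r$ for $r\le1+\max_j|v_j|$ and $\chi$ constant for large $r$. Let $\varpi\in C_c^\infty(\R^d,\R)$ satisfy $\varpi(v_j)=\omega_j$ for all $j$. Set
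\[
b(t,x)=\chi\Big(\frac{|x|}t\Big)\frac x{|x|},\qquad w(t,x)=\varpi\Big(\frac xt\Big),\qquad B=i\Big(b\cdot\nabla+\frac12\dv b\Big)+w .
\]
The operator $B$ is symmetric. The matrix $\nabla b$ is symmetric, with $0\le\nabla b\le t^{-1}$ and $|\nabla^2b|\le Ct^{-2}$. The functions $b$, $w$, $tb_t$ and $tw_t$ are uniformly bounded and Lipschitz in $x$. Hence
\begin{equation}\label{B}
|(B\e,\e)|+t|(B_t\e,\e)|\le C\|\e\|_{H^{1/2}}^2 .
\end{equation}
Define
\[
\mathcal H=\frac12\|D^s\e\|^2-\int\Theta+\frac12(B\e,\e),\qquad \Theta=F(V+\e)-F(V)-f(V)\cdot\e .
\]
Write $\Pi=f(V+\e)-f(V)$. By \eqref{eps},
\begin{equation}\label{dH}
\dot{\mathcal H}=(iB\e,D^{2s}\e)-\big[(iB\e,\Pi)+(V_t,\Xi)\big]+(D^{2s}\e-\Pi+B\e,h)+\frac12(B_t\e,\e).
\end{equation}
The third term is bounded by $C\|\e\|_{H^s}\|h\|_{H^1}\le CC_*t^{-2\gamma-1}$. We estimate the first two.

\begin{claim}
We have
\begin{equation}\label{kin}
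(iB\e,D^{2s}\e)\ge-\frac\gamma{2t}\|D^s\e\|^2-\frac Ct\|\e\|\,\|\e\|_{H^s}-\frac C{t^2}\|\e\|_{H^s}^2 .
\end{equation}
\end{claim}

\begin{proof}
By density, we may assume that $\e$ is a Schwartz function. Write $z=x-y$ and $\delta\phi=\phi(x)-\phi(y)$. For a constant $c_0>0$,
\[
(D^{2s}\phi,\psi)=c_0\iint\frac{\delta\phi\cdot\delta\psi}{|z|^\nu}\,dx\,dy .
\]
If $|\nabla\phi|\le C/t$, then
\begin{equation}\label{comm}
\iint\frac{|\delta\e|\,|\delta\phi|\,(|\e(x)|+|\e(y)|)}{|z|^\nu}\le\frac Ct\|\e\|\,\|\e\|_{H^s}.
\end{equation}
For $|z|\le1$, this follows from the Cauchy--Schwarz inequality and $s<1$. For $|z|\ge1$, it follows from the integrability of $|z|^{1-\nu}$, which holds since $s>1/2$.

We have $iB\e=iw\e-(b\cdot\nabla+\frac12\dv b)\e$. Since $\delta\e\cdot\delta(iw\e)=(\delta w)\,\delta\e\cdot i\e(y)$, the contribution of $w$ is bounded by \eqref{comm}. For the contribution of $b$, we use
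\[
\delta\e\cdot\delta(b\cdot\nabla\e)=\frac12\big(b(x)\cdot\nabla_x+b(y)\cdot\nabla_y\big)|\delta\e|^2
\]
and integrate by parts. There is no boundary term on the diagonal, since $s<1$. Applying \eqref{comm} to $\phi=\dv b$, we find
\[
\Big(b\cdot\nabla\e+\frac12(\dv b)\e,D^{2s}\e\Big)=\frac{c_0}2\iint\frac{|\delta\e|^2}{|z|^\nu}k(x,y)+O\big(t^{-1}\|\e\|\,\|\e\|_{H^s}\big),
\]
where
\[
k(x,y)=\nu\,\frac{\delta b\cdot z}{|z|^2}-\frac{\dv b(x)+\dv b(y)}2 .
\]
Let $M$ be the average of $\nabla b$ on the segment $[x,y]$. Then $\delta b=Mz$, and $Mz\cdot z/|z|^2$ is at most $\min(t^{-1},\operatorname{tr}M)$. Hence
\[
k(x,y)\le\frac{\nu-1}t+C\min\Big(\frac{|z|}{t^2},\frac1t\Big).
\]
Treating the last term separately for $|z|\le1$ and $|z|\ge1$ gives \eqref{kin}.
\end{proof}

\begin{claim}
We have
\begin{equation}\label{pot}
|(iB\e,\Pi)+(V_t,\Xi)|\le\frac Ct\big(\|\e\|^2+\|\e\|_{H^s}^p\big).
\end{equation}
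\end{claim}

\begin{proof}
The chain rule gives $\nabla\Theta=\Pi\cdot\nabla\e+\Xi\cdot\nabla V$. The invariance of $\Theta$ under a common change of phase of $V$ and $\e$ gives $\Pi\cdot i\e+\Xi\cdot iV=0$. Therefore
\[
(iB\e,\Pi)+(V_t,\Xi)=(V_t+b\cdot\nabla V-iwV,\Xi)+\int\Big(\Theta-\frac12\e\cdot\Pi\Big)\dv b .
\]
The last integral is bounded by $Ct^{-1}\int(|\e|^2+|\e|^{p+1})$. Next,
\[
\partial_tV_j+b\cdot\nabla V_j-iwV_j=\tau_j\dot U_j+(b-v_j)\cdot\nabla V_j+i(\omega_j-w)V_j .
\]
Since $|b-v_j|+|w-\omega_j|\le C|x-v_jt|/t$, this function is $O(t^{-1})$ in $L^\infty$, by \eqref{Z}. We conclude by $|\Xi|\le C(|\e|^2+|\e|^p)$ and the Sobolev inequality.
\end{proof}

We now complete the proof of Lemma \ref{lem:Hs}. Let $\theta=1+1/(2s)\in(3/2,2)$. Lemma \ref{lem:L2}, \eqref{boot} and interpolation give, for $T_0$ large,
\[
\|\e\|_{H^{1/2}}^2+\|\e\|\,\|\e\|_{H^s}+\|\e\|_{H^s}^p+t^{-1}\|\e\|_{H^s}^2\le CC_*^\theta t^{-2\gamma}.
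\]
Here we used $p>2$. By \eqref{B}, \eqref{dH}, \eqref{kin} and \eqref{pot},
\[
\Big|\mathcal H-\frac12\|D^s\e\|^2\Big|\le CC_*^\theta t^{-2\gamma},\qquad
\dot{\mathcal H}\ge-\Big(\frac\gamma2C_*^2+CC_*^\theta\Big)t^{-2\gamma-1}.
\]
We integrate on $[t,t_n]$ and use \eqref{final} to obtain $\mathcal H(t)\le(\frac14C_*^2+CC_*^\theta)t^{-2\gamma}$. Thus
\[
\|\e(t)\|_{H^s}^2\le\Big(\frac12C_*^2+CC_*^\theta\Big)t^{-2\gamma}.
\]
Since $\theta<2$, the lemma follows for $C_*$ large.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

By Theorem \ref{thm2}, it suffices to show that the profiles in Theorem \ref{thm1} are admissible ground states.

\subsection{Nondegenerate ground states}

For any ground state, $\ker L$ contains the $d+1$ functions $iQ,\partial_1Q,\dots,\partial_dQ$. The Fourier transform shows that they are linearly independent and orthogonal to
\[
\mathcal T=\Span(Q,i\partial_1Q,\dots,i\partial_dQ).
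\]
We call $Q$ \emph{regular} if these functions span $\ker L$ and if the quadratic form $\mathsf q(g)=(L^{-1}g,g)$ is nondegenerate on $\mathcal T=J\ker L$. These are the nondegeneracy conditions of \cite{GSS}. The next lemma is the classical alternative between stability and instability, in the form that we need.

\begin{lem}\label{lem:reg}
Every regular ground state is admissible.
\end{lem}

\begin{proof}
Suppose first that $\mathsf q(g)<0$ for some $g\in\mathcal T$. Let $\phi=L^{-1}g$, so that $(L\phi,\phi)<0$. Let $\eta\ne0$ satisfy $(\eta,g)=0$ and $(L\eta,\eta)\le0$. Then the form $(L\cdot,\cdot)$ is nonpositive on the plane $\Span(\eta,\phi)$. By \eqref{index}, this plane contains a nonzero element of $\ker L$. Testing against $g=L\phi$ shows that this element is a multiple of $\eta$. So the form is positive on $g^\perp\cap(\ker L)^\perp$. Since $f'(Q)$ is compact from $H^s$ to $H^{-s}$, we deduce that
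\[
(L\eta,\eta)\ge c\|\eta\|_{H^s}^2-C(\eta,g)^2\qquad\text{for }\eta\perp\ker L .
\]
After a translation and a change of phase, any $u$ close to $Q$ has the form $Q+\eta$, with $\eta$ small and orthogonal to $\ker L$. Then
\[
S(u)-S(Q)=\frac12(L\eta,\eta)+o(\|\eta\|_{H^s}^2),\qquad |(\eta,g)|\le C|\cC(u)-\cC(Q)|+C\|\eta\|_{H^s}^2 .
\]
Thus (S) holds.

Suppose now that $\mathsf q$ is positive definite and that (U) fails. By Lemma \ref{lem:spec}, $\ran P_Q$ is the generalized kernel of $\cL=JL$. On $\ker\cL^2=\ker L\oplus L^{-1}\mathcal T$, the form $(L\cdot,\cdot)$ is nonnegative and vanishes only on $\ker L$. If $\eta\in\ker\cL^3$, then $\phi=\cL\eta$ belongs to $\ker\cL^2$, and $(L\phi,\phi)=-(\cL\phi,L\eta)=0$. Hence $\phi\in\ker L$, and so $\ran P_Q=\ker\cL^2$. Lemma \ref{lem:pos} now gives $L\ge0$, which contradicts $(LQ,Q)<0$.
\end{proof}

\begin{lem}\label{lem:slow}
If $p\ne p_c$, there is $\kappa>0$ such that all ground states with $\omega>0$ and $|v|\le\kappa\,\omega^{1-1/(2s)}$ are regular.
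\end{lem}

\begin{proof}
The scaling $Q\mapsto\omega^{1/(p-1)}Q(\omega^{1/(2s)}\cdot)$ reduces the statement to the case $\omega=1$, $|v|\le\kappa$.

Let first $v=0$. We have $\|D^s|u|\|\le\|D^su\|$, with equality only if $u$ has constant phase. So we may assume $Q\ge0$. Then $L$ acts on the real and imaginary parts by
\[
L_+=D^{2s}+1-pQ^{p-1},\qquad L_-=D^{2s}+1-Q^{p-1}.
\]
By \eqref{index}, $L_+$ has Morse index one. For a nonnegative solution with this property, it is proved in \cite{FL,FLS} that $Q>0$ and $\ker L_+=\Span(\partial_1Q,\dots,\partial_dQ)$. By the Perron--Frobenius theorem, $L_-\ge0$ and $\ker L_-=\R Q$. Hence $\mathsf q$ is positive definite on $\Span(i\partial_kQ)$, and this space is $\mathsf q$-orthogonal to $Q$. Differentiating the scaling in $\omega$ gives
\[
\mathsf q(Q)=-\Big(\frac1{p-1}-\frac d{4s}\Big)\|Q\|^2\neq0 .
\]
So $Q$ is regular.

Now let $Q^n$ be ground states with parameters $(1,v^n)$, where $v^n\to0$. Since $s>1/2$, they form a minimizing sequence for the quotient $(Au,u)/\|u\|_{L^{p+1}}^2$ with $v=0$. By concentration-compactness \cite{Lions}, a subsequence converges in $H^s$, up to translations, to a ground state $Q$ with $v=0$. The corresponding operators $L^n$ converge to $L$ in norm, as operators from $H^s$ to $H^{-s}$. Hence $\dim\ker L^n\le d+1$ for large $n$, and equality holds because of the symmetries. Since the dimension of the kernel is constant, the generalized inverses converge in norm. Also $(Q^n,i\nabla Q^n)\to(Q,i\nabla Q)$ in $H^{-s}$. The matrix of $\mathsf q^n$ therefore converges to that of $\mathsf q$, and $Q^n$ is regular for large $n$ in the subsequence. The lemma follows.
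\end{proof}

Lemmas \ref{lem:reg} and \ref{lem:slow} settle case (a) of Theorem \ref{thm1}.

\subsection{Minimizers with prescribed mass}

\begin{lem}\label{lem:min}
Let $p\le p_c$, with $v\ne0$ if $p=p_c$. For every $\mu\in(0,\mu_*)$, the problem \eqref{min} has minimizers, and each of them is a ground state for some $\omega>\omega_*(v)$. For almost every $\mu\in(0,\mu_*)$, all the minimizers satisfy (S).
\end{lem}

\begin{proof}
Let $A_*\ge0$ be the operator $A$ with $\omega=\omega_*(v)$, and set
\begin{equation}\label{conc}
\tilde I(\mu)=I_v(\mu)+\frac{\omega_*(v)}2\mu=\mu\inf_{\|\phi\|=1}\Big\{\frac12(A_*\phi,\phi)-\mu^{(p-1)/2}\int F(\phi)\Big\}.
\end{equation}
By the Gagliardo--Nirenberg inequality, with the sharp constant if $p=p_c$ (see \cite{FLS}), the infimum is finite and minimizing sequences are bounded in $H^s$.

Let $\xi_0$ be the zero of the symbol of $A_*$. We test with $e^{i\xi_0\cdot x}\lambda^{d/2}\phi(\lambda x)$, where $\hat\phi\in C_c^\infty$ and $\lambda\to0$. The quadratic term is $O(\lambda^2)$ if $v\ne0$ and $O(\lambda^{2s})$ if $v=0$. The nonlinear term has size $\lambda^{d(p-1)/2}$, and it dominates in both cases. So $\tilde I(\mu)<0$. Moreover, $\tilde I(\theta\mu)\le\theta^{(p+1)/2}\tilde I(\mu)<\theta\tilde I(\mu)$ for $1<\theta<\mu_*/\mu$. Thus $\tilde I$ is negative and strictly subadditive, and minimizers exist by \cite{Lions}.

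A minimizer $Q$ solves \eqref{profile}, with
\[
(\omega-\omega_*(v))\mu=(p+1)\int F(Q)-(A_*Q,Q)\ge-2\tilde I(\mu)>0 .
\]
If $u\ne0$ and $(S'(u),u)=0$, then $S(u)=\max_{\theta>0}S(\theta u)\ge S(\sqrt\mu\,u/\|u\|)\ge S(Q)$. So $Q$ is a ground state.

By \eqref{conc}, $\tilde I(\mu)/\mu$ is a concave function of $\mu^{(p-1)/2}$. Therefore $I_v$ has a second order Taylor expansion at almost every point. Let $\mathcal M_v$ be the set of these points. Let $\mu\in\mathcal M_v$, let $Q$ be a minimizer, and set $\zeta(\mu')=I_v(\mu')+\omega\mu'/2$. We have $\zeta(\mu')\le S(\sqrt{\mu'/\mu}\,Q)$, with equality at $\mu'=\mu$, where the right-hand side has zero derivative. Hence $\zeta'(\mu)=0$. For $u$ close to $Q$, it follows that
\[
S(u)\ge\zeta(\|u\|^2)\ge S(Q)-\Lambda(\|u\|^2-\mu)^2 .
\]
This is (S).
\end{proof}

This settles case (b) and completes the proof of Theorem \ref{thm1}.

\appendix
\section{Appendix}

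\begin{proof}[Proof of Lemma \ref{lem:spec}]
Let $m=\omega-\omega_*(v)>0$.

\begin{claim}
If $\mathrm{Re}\,z<m$, then $A-z$ is an isomorphism from $\cX$ onto $\cY$.
\end{claim}

\begin{proof}
Let $\sigma(\xi)=(|\xi|^{2s}-v\cdot\xi+\omega-z)^{-1}$, and let $\psi\in C_c^\infty$ be equal to $1$ near $0$. The functions $(1-\psi)\sigma$ and $\xi(1-\psi)\sigma$ are smooth symbols of negative order. Their kernels are integrable and decay rapidly at infinity.

Let $\sigma_1(\xi)=\sigma(0)+\sigma(0)^2v\cdot\xi$. Then $\psi\sigma_1$ has a Schwartz kernel, and $|\partial^\beta(\psi(\sigma-\sigma_1))|\le C_\beta|\xi|^{2s-|\beta|}$. The dyadic piece of $\psi(\sigma-\sigma_1)$ with $|\xi|\sim2^{-k}$ has a kernel bounded by $C2^{-k\nu}\langle2^{-k}x\rangle^{-\nu-1}$. The sum over $k$ is $O(\jx^{-\nu})$. The same holds after multiplication of the symbol by $\xi$.

Thus the kernel of $(A-z)^{-1}$ and its gradient are integrable, and are $O(|x|^{-\nu})$ for $|x|\ge1$. Convolution with such a function is bounded on $\cY$. So $U=(A-z)^{-1}g$ satisfies $U,\nabla U\in\cY$ whenever $g\in\cY$, and the equation gives $D^{2s}U\in\cY$.
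\end{proof}

Since $p$ is energy subcritical, the usual bootstrap in \eqref{profile} gives $Q\in L^\infty$, and then $Q\in H^{2s}$. As $2s>d/2$, the function $Q$ tends to $0$ at infinity. Write $|Q|^{p-1}=q_1+q_2$, where $q_1$ is bounded with compact support and $q_2$ is small in $L^\infty$. Then
\[
Q=(1-A^{-1}q_2)^{-1}A^{-1}(q_1Q),
\]
and the Neumann series converges in both $L^2$ and $\cY$. Hence $Q\in\cY$, and $Q\in\cX$ by the Claim.

In the variables $(u,\bar u)$, the complexification of $JA$ is $\mathrm{diag}(-iA,iA')$, where $A'$ is obtained from $A$ by changing $v$ into $-v$. For $|\mathrm{Im}\,\lambda|<m$, the operator $JA-\lambda$ is therefore an isomorphism both from $H^{2s}$ to $L^2$ and from $\cX$ to $\cY$. Multiplication by $W_U$ is compact in both settings, by the theorems of Rellich and Ascoli, and it is $C^1$ in $U$. Thus $\cL_U-\lambda$ is Fredholm of index $0$ in both settings. If it is injective on $H^{2s}$, it is invertible in both. This is the case for $|\mathrm{Re}\,\lambda|>\|W_U\|_{L^\infty}$, and then
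\begin{equation}\label{resolv}
\|(\cL_U-\lambda)^{-1}\|_{L^2\to L^2}\le(|\mathrm{Re}\,\lambda|-\|W_U\|_{L^\infty})^{-1}.
\end{equation}

By the analytic Fredholm theorem, there is $\delta\in(0,m)$ such that the spectrum of $\cL_Q$ in the strip $|\mathrm{Im}\,\lambda|\le\delta$ consists of finitely many real eigenvalues of finite multiplicity. It is symmetric about $0$, since $\cL_Q^T=-J^{-1}\cL_QJ$. Let $\lambda_0=\|W_Q\|_{L^\infty}+3$, and let $\Gamma$ be the boundary of the rectangle $|\mathrm{Re}\,\lambda|\le\lambda_0$, $|\mathrm{Im}\,\lambda|\le\delta$. For $U$ near $Q$, we have $\|W_U\|_{L^\infty}\le\lambda_0-2$, and $\Gamma$ lies in the resolvent set of $\cL_U$. We define
\[
P_U=-\frac1{2\pi i}\oint_\Gamma(\cL_U-\zeta)^{-1}\,d\zeta .
\]
This projection has constant finite rank and satisfies (ii). By the symmetries of $\Gamma$, it is real and $P_U^T=J^{-1}P_UJ$. It maps $\cY$ to $\cX$, with $C^1$ dependence on $U$. Since $\cY$ is dense in $L^2$, its range is contained in $\cX$.

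Take a basis $(\varphi_k)$ of $\ran P_Q$, and set $\varphi_k(U)=P_U\varphi_k$. Let $(\varphi_k^*(U))$ be the dual basis in $\ran P_U^T=\Span(J\varphi_k(U))$. This gives (i), after shrinking the neighborhood. Finally, (iii) follows from \eqref{resolv} for $|\lambda|\ge\lambda_0-1$, and otherwise from
\[
\rho_U(\lambda)=\frac1{2\pi i}\oint_\Gamma(\cL_U-\zeta)^{-1}(1-P_U)\,\frac{d\zeta}{\zeta-\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
The conditions \eqref{orth} are equivalent to $\Phi(t,u,U)=0$, where $\Phi$ takes values in $\cY^N$ and is defined by
\[
\Phi_j(t,u,U)=(1-P_{U_j})JS_j'(U_j)-P_{U_j}\tau_j(t)^{-1}\Big(u-\sum_k\tau_k(t)U_k\Big).
\]
The map $\Phi$ is $C^1$. For the dependence on $t$, we move $\tau_j^{-1}$ onto the functions $\varphi^*_k(U_j)$, and we use that these functions and the $U_k$ belong to $H^1$. We have $\|\Phi(t,u,(Q_j))\|_{\cY^N}\le C\|u-R(t)\|$. For $H\in\cX^N$,
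\[
\partial_U\Phi_j\,H=\big((1-P_j)\cL_{U_j}+P_j\big)H_j+\sum_{k\ne j}P_j\tau_j^{-1}\tau_kH_k-(\partial_UP_{U_j}H_j)(X_j+\e_j).
\]
The second term is $O(t^{-\nu})\|H\|$, and the third is $O(\|U-(Q_j)\|+\|u-R(t)\|)\|H\|$. The operator in the first term tends to $(1-P_{Q_j})\cL_{Q_j}+P_{Q_j}$ as $U_j\to Q_j$. This limit is an isomorphism from $\cX$ to $\cY$, with inverse $\rho_{Q_j}(0)+P_{Q_j}$.

Thus $\partial_U\Phi$ is as close as we wish to a fixed isomorphism, provided that $t$ is large, $\eta_0$ is small and $U$ lies in a small ball around $(Q_j)$. The contraction principle and the implicit function theorem give a unique zero $U$ in this ball, of class $C^1$ in $(t,u)$. They also give
\begin{equation}\label{ift}
\|U-U'\|_{\cX^N}\le C\|\Phi(t,u,U')\|_{\cY^N}\qquad\text{for all $U'$ in the ball}.
\end{equation}
Taking $U'=(Q_j)$ yields $\|U_j-Q_j\|_\cX\le C\|u-R(t)\|$.

For the data \eqref{data}, take $U_j'=Q_j+\fb_jY_j^-$. Then $u=\sum_k\tau_kU_k'$, and $JS_j'(U_j')=-e_j\fb_jY_j^-+O(|\fb|^2)$ in $\cY$. Since $(1-P_{Q_j})Y_j^-=0$, we get $\Phi(t_n,u,U')=O(|\fb|^2)$. Now \eqref{final} follows from \eqref{ift} and $\e=\sum_k\tau_k(U_k'-U_k)$.
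\end{proof}

\end{document}
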